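\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}

\title{Extreme Gaps and Gap Persistence in the Airy Line Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit laws of the largest and smallest gaps between the $k$th and $(k+1)$st curves of the stationary Airy line ensemble over a time interval of length $T\to\infty$. The largest gap has Gumbel fluctuations. Its centering involves a Pickands-type constant built from Dyson Brownian motion started at the Bessel point process. The small-gap problem is exactly solvable: for every $a>0$, the gap stays above $a$ with probability asymptotic to $\Psi_k(a)^2e^{-kaT}$, where $\Psi_k$ has a Painlev\'e II representation. Conditioning on this event lifts the top $k$ curves by $a$ and, in the limit, changes nothing else. The near collisions of different pairs of curves converge to independent Poisson processes with intensities $1,2,3,\ldots$. We also obtain an exponential approximation for the smallest gap with an explicit error, valid for all $k$ and $T$.
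\end{abstract}

\section{Introduction}

The stationary Airy line ensemble \cite{PS,CH} is a family of random continuous curves $\A_1>\A_2>\cdots$ on $\R$. It is determinantal, with kernel
\begin{equation}\label{eq:ext}
K(t,x;t',y)=\begin{cases}
\int_0^\infty e^{-\lambda(t-t')}\Ai(x+\lambda)\Ai(y+\lambda)\,\dd\lambda,&t\ge t',\\[1mm]
-\int_{-\infty}^0e^{-\lambda(t-t')}\Ai(x+\lambda)\Ai(y+\lambda)\,\dd\lambda,&t<t'.
\end{cases}
\end{equation}
The curves $\A_i(t)-t^2$ have the Brownian Gibbs property \cite{CH}: given everything else, finitely many consecutive curves on a compact interval are Brownian bridges of variance $2$ conditioned to keep the ensemble ordered. We study
\[
\Delta_k(t):=\A_k(t)-\A_{k+1}(t),\qquad
\Delta_k^{\max}(T):=\max_{[0,T]}\Delta_k,\qquad
\Delta_k^{\min}(T):=\min_{[0,T]}\Delta_k .
\]

At a single time these gaps are well understood. Witte, Bornemann and Forrester \cite{WBF} and Perret and Schehr \cite{PerretSchehr} gave Painlev\'e formulas for the first gap. Liu \cite[Theorems 1.1 and 1.4]{Liu} proved that, for every $k$, the tail $p_k(a):=\Prob(\Delta_k(0)>a)$ satisfies
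\begin{equation}\label{eq:tail}
\log p_k(a)=-\frac{4k}3a^{3/2}+\frac{8\sqrt2}3k^{3/2}a^{3/4}-\frac{48k^2-11}{32}\log a+\log C_k+o(1)
\end{equation}
as $a\to\infty$, where $C_k=2^{-3k^2-k+1+5/48}e^{\zeta'(-1)}\pi^{1/2-k}k^{-5/16}\prod_{j=0}^{k-2}j!(j+2)!$, and that $1-p_k(a)\sim ka^3/6$ as $a\downarrow0$. That work is motivated by the extreme gaps which the ensemble, being ergodic \cite{CS}, must display over long times. It does not determine their size or their frequency.

The existing long-time results concern heights. Pu \cite{Pu} and Basu and Bhattacharjee \cite{BB} proved almost sure growth laws for extrema of Airy processes, and Chen and Pu \cite{CP} obtained Gumbel fluctuations for the maximum of the Airy$_1$ process. Persistence below a level was studied numerically by Ferrari and Frings \cite{FF}. Ferrari and Liu \cite{FL} computed its exponent for the Airy$_1$ process at levels at least $3/2$. For gaps, Hammond \cite{Hammond} and Dauvergne and Vir\'ag \cite{DV} estimated the probability that curves come close to one another. These estimates do not identify constants or limit laws.

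Here we obtain the limit laws of both $\Delta_k^{\max}(T)$ and $\Delta_k^{\min}(T)$, and the persistence asymptotics of every gap above every level. The large-gap theorem uses the one-time results of \cite{Liu}; the small-gap theorems do not need the tail asymptotics proved there.

\subsection{Main results}

\subsubsection*{Large gaps}

We first define the process that describes a large gap near its peak. Let $0<y_1<y_2<\cdots$ be the determinantal process with the Bessel kernel
\begin{equation}\label{eq:bessel}
K_{\rm Be}(x,y):=\frac14\int_0^1J_0(\sqrt{ux})J_0(\sqrt{uy})\,\dd u,
\end{equation}
and put $\eta_j(0):=-y_j/(8k)$. Independently, let $\xi_1(0)>\cdots>\xi_k(0)=0$ have density proportional to $\prod_{i<j\le k}(\xi_i-\xi_j)^2e^{-2\sum_{i<k}\xi_i}$. With independent standard Brownian motions $B_i$, and $\eta^{(n)}_j(0)=\eta_j(0)$, solve
\begin{equation}\label{eq:limitSDE}
\begin{aligned}
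\dd\xi_i&=\sqrt2\,\dd B_i+\Bigl(\sum_{l\le k,\,l\ne i}\frac2{\xi_i-\xi_l}-2\Bigr)\dd\tau,&&i\le k,\\
\dd\eta^{(n)}_j&=\sqrt2\,\dd B_{k+j}+\sum_{l\le n,\,l\ne j}\frac2{\eta^{(n)}_j-\eta^{(n)}_l}\,\dd\tau,&&j\le n.
\end{aligned}
\end{equation}
We show below that $\eta_1^{(n)}(\tau)$ increases to a finite limit. Set $Z(\tau):=\xi_k(\tau)-\lim_n\eta_1^{(n)}(\tau)$.

\begin{Theorem}\label{thm:max}
Fix $k\ge1$. The limit
\begin{equation}\label{eq:H}
\mathcal H_k:=\lim_{\delta\downarrow0}\delta^{-1}\Prob\bigl(Z(j\delta)\le0\text{ for all }j\ge1\bigr)
\end{equation}
exists in $(0,\infty)$. Let $a_T$ be the large solution of
\[
\frac{4k}3a^{3/2}-\frac{8\sqrt2}3k^{3/2}a^{3/4}+\frac{48k^2-43}{32}\log a=\log(C_k\mathcal H_kT).
\]
Then, for every $x\in\R$,
\begin{equation}\label{eq:gumbel}
\lim_{T\to\infty}\Prob\bigl(2k\sqrt{a_T}\,(\Delta_k^{\max}(T)-a_T)\le x\bigr)=e^{-e^{-x}}.
\end{equation}
\end{Theorem}

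With $\ell=3\log T/(4k)$ we have $a_T=\ell^{2/3}+\frac43\sqrt{2k}\,\ell^{1/6}+O(\ell^{-1/3}\log\ell)$. We do not have a closed form for $\mathcal H_k$.

\subsubsection*{Small gaps and conditional distributions}

A \emph{barrier} is a nonnegative, compactly supported Lipschitz function on $\R$ whose derivative has bounded variation.

\begin{Theorem}\label{thm:barrier}
Let $h_1,\ldots,h_m$ be barriers and $H_i:=h_i+\cdots+h_m$. Then
\[
\exp\Bigl(-\frac14\sum_{i=1}^m\int (H_i')^2\Bigr)\le
\exp\Bigl(\sum_{j=1}^mj\int h_j\Bigr)\,\Prob\bigl(\Delta_j>h_j\text{ on }\R\text{ for all }j\le m\bigr)\le1 .
\]
\end{Theorem}

\begin{Corollary}\label{cor:exp}
Let $T>0$ and $a_1,\ldots,a_m\ge0$. Put $A_1:=\sum_jja_j$ and $A_2:=\sum_i(a_i+\cdots+a_m)^2$. Then
\begin{equation}\label{eq:twosided}
e^{-A_1T-\frac43\sqrt{A_1A_2}}\le\Prob\bigl(\Delta_j^{\min}(T)>a_j\text{ for all }j\le m\bigr)\le e^{-A_1T}.
\end{equation}
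Moreover, for all $k\ge1$ and $T>0$, each of the variables
\[
M=kT\,\Delta_k^{\min}(T),\qquad M=\frac{k(k+1)}2\,T\min_{j\le k}\Delta_j^{\min}(T)
\]
satisfies $\sup_{x\ge0}|\Prob(M>x)-e^{-x}|\le k^{-1/2}T^{-3/2}$.
\end{Corollary}

\begin{proof}
For the upper bound in \eqref{eq:twosided}, let barriers $h_j$ increase to $a_j\one_{(0,T)}$. For the lower bound, take $h_j(t)=a_j(1-\operatorname{dist}(t,[0,T])/d)_+^2$. Theorem~\ref{thm:barrier} gives the exponent $-A_1T-\frac23(A_1d+A_2/d)$, and we optimize in $d$.

For both choices of $M$, the event $\{M>x\}$ has $A_1=x/T$ and $A_2\le2A_1^2/k$. The error is therefore at most $\frac{4\sqrt2}3x^{3/2}e^{-x}k^{-1/2}T^{-3/2}$, and $\frac{4\sqrt2}3x^{3/2}e^{-x}<1$.
\end{proof}

Thus the exponential limit holds both as $T\to\infty$ and, on a fixed time interval, as $k\to\infty$.

To state the exact asymptotics, let $F_2$ be the Tracy--Widom distribution function. Let $L_s(x,y)$ be the kernel of $K_s(I-K_s)^{-1}$, where $K_s$ is the Airy operator on $L^2(s,\infty)$; this kernel is entire in $x$ and $y$. Define
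\begin{equation}\label{eq:Psi}
\Psi_k(a):=\int_{x_1>\cdots>x_k}F_2(x_k)\det\bigl[L_{x_k}(x_i,x_j+a)\bigr]_{i,j=1}^k\,\dd x_1\cdots\dd x_k .
\end{equation}
Write $\mathbf e_k$ for the vector whose first $k$ entries are $1$ and whose other entries are $0$.

\begin{Theorem}\label{thm:persist}
For all $k\ge1$ and $a>0$, the function $T\mapsto e^{kaT}\Prob(\Delta_k^{\min}(T)>a)$ is completely monotone, and
\begin{equation}\label{eq:persist}
\lim_{T\to\infty}e^{kaT}\,\Prob(\Delta_k^{\min}(T)>a)=\Psi_k(a)^2\in\bigl[e^{-\frac43ka^{3/2}},\,p_k(a)\bigr].
\end{equation}
For every bounded measurable functional $F$ of the ensemble on a compact time interval,
\begin{equation}\label{eq:lift}
\lim_{T\to\infty}\E\bigl[F(\A)\bigm|\Delta_k>a\text{ on }[-T,T]\bigr]=\E F(\A+a\mathbf e_k).
\end{equation}
\end{Theorem}

Let $q$ be the Hastings--McLeod solution of Painlev\'e II. Let $f_b$ solve $f_b''=(u+b+2q^2)f_b$ with $f_b(u)\sim\Ai(u+b)$ at $+\infty$. Then $L_s(s+b,s+c)=\int_s^\infty f_bf_c$; see \cite{TW} and \cite[Remark 1.7]{Liu}. This expresses every $\Psi_k$ through Painlev\'e II. In particular,
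\[
\Prob(\Delta_1^{\min}(T)>a)\sim e^{-aT}\Bigl(\int_\R F_2(s)\int_s^\infty q(u)f_a(u)\,\dd u\,\dd s\Bigr)^2 .
\]

Finally, we record the near collisions in the point processes
\[
\Xi_{T,k}:=\sum_{0\le n<T}\delta_{(n/T,\;T\min_{[n,n+1]}\Delta_k)}\qquad\text{on }[0,1]\times[0,\infty).
\]

\begin{Theorem}\label{thm:poisson}
As $T\to\infty$, the processes $\Xi_{T,k}$, $k\ge1$, converge jointly in distribution to independent Poisson processes with intensities $k\,\dd u\,\dd x$.
\end{Theorem}

In particular, the smallest of the first $k$ gaps over $[0,T]$ is the $j$th one with limiting probability $2j/[k(k+1)]$. The same weights appear at a single time in \cite[Corollary 1.6]{Liu}.

\subsection{Interpretation of the results}

This subsection is heuristic and is not used in the proofs. The curves behave as non-intersecting Brownian motions in a unit gravitational field. Requiring $\Delta_k>a$ inserts a rigid rod of length $a$ below the $k$th curve. Removing the rod gives an unconstrained configuration in which $k$ curves are lower by $a$. The constraint therefore costs exactly $ka$ per unit time, and each end of the interval contributes a factor $\Psi_k(a)$.

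This also explains the coefficient $k/6$. If the gap has density $cx^2$ near zero, then it behaves there as a three-dimensional Bessel process with generator $2\partial_x^2+4x^{-1}\partial_x$, and it visits $[0,a]$ at rate $2ca$. Equating this rate with $ka$ gives $c=k/2$.

A gap of size $a\gg1$ arises when the top $k$ curves reach a peak, with slopes $\pm2\sqrt a$, while the others are pushed down by about $a^{1/4}$. At that instant the lower curves form a hard edge, which then expands freely. Both motions are visible on the time scale $1/a$, and they are the two parts of $Z$.

\subsection{Proof strategy}

The main tool is an exact identity, Proposition~\ref{prop:shift}, obtained by translating the top curves. It combines the classical removal of excluded volume for hard rods with the Cameron--Martin formula. An infinitesimal relative is the integration by parts with which Dauvergne and Syed \cite{DS} computed exponential moments of gaps in the KPZ line ensemble. The identity gives the small-gap theorems.

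The exact exponent $ka$ also bounds the duration of a large gap. Together with the forward--backward decomposition of Lyons and Zheng \cite{LZ}, this shows that exceedances of a high level $a$ cluster only on the time scale $1/a$. We separate distant clusters by association and Newman's inequality \cite{Newman}, as in \cite{Pu,CP}, and use the blocking method of extreme value theory \cite{Pickands,OBrien}.

The remaining task is to identify one cluster. For this we must control the drift exerted by infinitely many lower curves on an event of very small probability. Stationarity reduces this to an estimate at one time. We prove that estimate by showing that the rescaled characteristic polynomial converges to an entire function of order less than one, which is determined by its zeros.

\subsection{Organization of the paper}

Section~\ref{sec:tools} contains the translation identities, the proof of Theorem~\ref{thm:barrier}, and the decorrelation estimate. Section~\ref{sec:large} treats large gaps, and Section~\ref{sec:small} proves Theorems~\ref{thm:persist} and~\ref{thm:poisson}.

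\subsection*{Notation}

Constants $c,C>0$ may depend on $k$ and may change from line to line. We write $\osc_Ix=\max_Ix-\min_Ix$. If $f$ has compact support and bounded variation and $x$ is continuous, then $\int f\,\dd x$ means $-\int x\,\dd f$.

\section{Translation Identities and Basic Estimates}\label{sec:tools}

\subsection{The finite-$N$ dynamics}

Let $V_N(x):=\frac12(2\sqrt N+N^{-1/6}x)^2$ and $W_N:=\{x_1>\cdots>x_N\}$. Normalize the entire function
\[
\Omega(x):=c_N\prod_{i<j}(x_i-x_j)\prod_ie^{-V_N(x_i)/2}
\]
in $L^2(W_N)$. Let $X=X^N$ be the stationary solution, with marginal density $\Omega^2$, of
\[
\dd X_i=\sqrt2\,\dd B_i+b_i(X)\,\dd t,\qquad b_i:=2\partial_i\log\Omega=\sum_{l\ne i}\frac2{x_i-x_l}-V_N'(x_i).
\]
This is the GUE Ornstein--Uhlenbeck eigenvalue process in edge coordinates. It is reversible, so its semigroup $P_t$ is self-adjoint on $L^2(\Omega^2\dd x)$. After a deterministic change of variables, \cite[Theorem 3.1]{CH} states that $X^N\Rightarrow\A$, uniformly on compact sets of times and indices.

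The function $\Omega$ is the Dirichlet ground state on $W_N$ of $\sum_i(-\partial_i^2+x_i+\epsilon_Nx_i^2)$, where $\epsilon_N:=N^{-2/3}/4$. Let $E_N$ be its eigenvalue, and let $\mathbb W$ be Wiener measure of variance $2$ with Lebesgue initial measure. The law of $X$ on $[0,T]$ is
\begin{equation}\label{eq:FK}
\Omega(x(0))\,\Omega(x(T))\,\one\{x\in W_N\text{ on }[0,T]\}\,e^{E_NT-\int_0^T\sum_i(x_i+\epsilon_Nx_i^2)\dd t}\,\mathbb W(\dd x).
\end{equation}

Put $F_N(s):=\Prob(X_1(0)<s)$. Let $L_{N,s}$ be the kernel of the projection in $L^2(-\infty,s)$ onto polynomials of degree less than $N$ multiplied by $e^{-V_N/2}$. Andr\'eief's identity gives, for $\mathbf x,\mathbf x'\in\mathbb C^m$,
\begin{equation}\label{eq:and}
\int_{s>y_1>\cdots>y_{N-m}}\Omega(\mathbf x,\mathbf y)\Omega(\mathbf x',\mathbf y)\,\dd\mathbf y=F_N(s)\det[L_{N,s}(x_i,x_j')]_{i,j=1}^m .
\end{equation}
The kernel $L_{N,s}$ is the resolvent kernel of the GUE kernel on $(s,\infty)$. By the Plancherel--Rotach asymptotics, $F_N\to F_2$ and $L_{N,s}(z,z')\to L_s(z,z')$ locally uniformly in $(s,z,z')\in\R\times\mathbb C^2$; compare \cite{RZ} and \cite[Section 4.2]{Liu}.

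For continuous $f$, the variable $\min_{[0,T]}(\Delta_k-f)$ has no atoms, also when $T=0$. Indeed, by the Gibbs property it suffices to replace $\A_k(t)-t^2$ by a Brownian bridge on $[-1,T+1]$. Such a bridge is the independent sum of a Gaussian process and a Gaussian multiple of a function equal to $1$ on $[0,T]$. We use this fact whenever we let $N\to\infty$.

\begin{Lemma}\label{lem:LZ}
\leavevmode
\begin{enumerate}
\item[(a)] For $f_1,\ldots,f_m$ of compact support and bounded variation,
$\E\exp(\sum_i\int f_i\,\dd\A_i)\le\exp(\sum_i\int f_i^2)$. The same holds for $X^N$.
\item[(b)] For $a\in\R$ and $y,t>0$,
\[
\Prob\bigl(\Delta_k(0)>a,\ \Delta_k(t)>a,\ \osc_{[0,t]}\Delta_k>y\bigr)\le4p_k(a)e^{-y^2/(32t)}.
\]
\item[(c)] The function $t\mapsto\Prob(\Delta_k(0)>a,\Delta_k(t)>a)$ is nonincreasing on $[0,\infty)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By weak convergence it suffices to treat $X^N$. The reversed process $X(t-\cdot)$ solves the same equation, with a Brownian motion $\hat B$ independent of $X(t)$. Subtracting the two equations gives
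\[
X(s)-X(0)=2^{-1/2}\bigl(B(s)+\hat B(t-s)-\hat B(t)\bigr),\qquad0\le s\le t.
\]
Part (a) follows by Cauchy--Schwarz.

In (b), one of the standard Brownian motions $(B_k-B_{k+1})/\sqrt2$ and $(\hat B_k-\hat B_{k+1})/\sqrt2$ must exceed $y/4$ in absolute value. The first is independent of $X(0)$ and the second of $X(t)$, which gives the bound. Part (c) is the spectral theorem for $P_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:barrier}}

\begin{Proposition}\label{prop:shift}
With $h_j,H_i$ as in Theorem~\ref{thm:barrier}, put $H=(H_1,\ldots,H_m,0,\ldots)$. For every measurable $F\ge0$,
\begin{multline}\label{eq:shift}
\E\bigl[F(\A-H);\ \Delta_j>h_j\text{ for all }j\le m\bigr]\\
=e^{-\sum_jj\int h_j}\,\E\Bigl[F(\A)\exp\Bigl(-\frac12\sum_i\int H_i'\,\dd\A_i-\frac14\sum_i\int(H_i')^2\Bigr)\Bigr].
\end{multline}
\end{Proposition}

\begin{proof}
Choose a compact interval containing all the supports. Condition on everything except the top $m$ curves of $\mathcal L(t):=\A(t)-t^2$ on this interval. Their law is that of independent bridges, restricted to the event that $\mathcal L$ is ordered and divided by a normalizing constant.

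The event on the left of \eqref{eq:shift} says exactly that $\mathcal L-H$ is ordered. Since $h_j\ge0$, it implies that $\mathcal L$ is ordered. The conditional expectation is thus the free expectation of $F(\A-H)\one\{\mathcal L-H\text{ is ordered}\}$, divided by the same constant.

By the Cameron--Martin formula we may replace $\mathcal L-H$ by $\mathcal L$ if we insert the factor $\exp(-\frac12\sum\int H_i'\,\dd\mathcal L_i-\frac14\sum\int(H_i')^2)$. Finally,
\[
\frac12\int H_i'\,\dd\mathcal L_i=\frac12\int H_i'\,\dd\A_i+\int H_i,\qquad\sum_iH_i=\sum_jjh_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Take $F=1$. The upper bound is Lemma~\ref{lem:LZ}(a) with $f_i=-H_i'/2$. The same lemma, applied to small multiples of $\pm f_i$, shows that $\sum\int H_i'\,\dd\A_i$ has mean zero. Jensen's inequality gives the lower bound.
\end{proof}

\subsection{Barriers with free ends}

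For $f\ge0$ affine on $[0,T]$, define
\[
Y_f(x):=\one\{x_k-x_{k+1}>f\text{ on }[0,T]\}\exp\Bigl(\frac12\sum_{i\le k}\int_0^Tf'\,\dd x_i-\frac k4\int_0^T(f')^2\Bigr).
\]

\begin{Proposition}\label{prop:free}
Let $a\ge0$. The function $T\mapsto e^{kaT}\Prob(\Delta_k^{\min}(T)>a)$ is completely monotone, and
\begin{equation}\label{eq:duration}
\Prob(\Delta_k^{\min}(T)>a)\le e^{-kaT}p_k(a).
\end{equation}
If $T=1$ and $f(t)=at$ or $f(t)=a(1-t)$, then $\E Y_f(\A)=e^{-ka/2}\Psi_k(a)$.
\end{Proposition}

\begin{proof}
Put $\psi_c(x):=\Omega(x+c\mathbf e_k)/\Omega(x)$ on $W_N$, and $Q:=\sum_{i\le k}\int_0^T(2fX_i-f^2)\,\dd t$. In \eqref{eq:FK} substitute $x=x'+f\mathbf e_k$. The constraints become $x'\in W_N$, and the Cameron--Martin factor cancels the exponential in $Y_f$. Hence
\[
\E\bigl[Y_f(X^N)e^{\epsilon_NQ}\bigr]=e^{-k\int_0^Tf}\langle\psi_{f(0)},P_T\psi_{f(T)}\rangle .
\]
By Lemma~\ref{lem:LZ}(a), all moments of $Y_f(X^N)$ are bounded uniformly in $N$. Also $\epsilon_NQ\to0$ in probability, and $Q\le2k\int fX_1\,\dd t$. The variable $4\epsilon_NX_1(t)+2$ is the largest eigenvalue of a GUE matrix normalized to have spectral edge $2$, so its exponential moments are bounded in $N$. The left side therefore converges, and
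\begin{equation}\label{eq:free}
\E Y_f(\A)=e^{-k\int_0^Tf}\lim_{N\to\infty}\langle\psi_{f(0)},P_T\psi_{f(T)}\rangle .
\end{equation}

Take $f\equiv a$. The function $\langle\psi_a,P_T\psi_a\rangle$ is completely monotone in $T$. It is bounded by $\|\psi_a\|^2=\Prob(X_k(0)-X_{k+1}(0)>a)$, which tends to $p_k(a)$. This proves the first two claims.

For the last claim, the inner product in \eqref{eq:free} is $\int_{W_N}\Omega(x)\Omega(x+a\mathbf e_k)\,\dd x$. By \eqref{eq:and}, this equals \eqref{eq:Psi} with $F_N,L_{N,s}$ in place of $F_2,L_s$. The integrand converges pointwise. By Cauchy--Schwarz it is bounded by $\sqrt{\pi_N(\mathbf x)\pi_N(\mathbf x+a\mathbf e_k)}$, where $\pi_N$ is the density of the top $k$ particles. The densities $\pi_N$ converge in $L^1$ by Scheff\'e's lemma, so the integrals converge to $\Psi_k(a)$.
\end{proof}

\subsection{Decorrelation}

The variables $\A_i(t)$ are associated, meaning that increasing square-integrable functions of them have nonnegative covariance; see also \cite[Appendix A]{GH}. Indeed, non-intersecting simple random walk bridges are uniform on a finite distributive lattice, so the FKG inequality \cite{FKG} applies to them. Association is preserved by weak limits and by increasing changes of each coordinate. It passes to non-intersecting Brownian bridges and then to $\A$.

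Say that $G$ \emph{dominates} $F$ if $G+F$ and $G-F$ are increasing. If $G_i$ dominates $F_i$, then expanding $\Cov(G_1\pm F_1,G_2\pm F_2)\ge0$ gives Newman's inequality
\begin{equation}\label{eq:newman}
|\Cov(F_1,F_2)|\le\Cov(G_1,G_2).
\end{equation}

\begin{Lemma}\label{lem:cov}
Let $a\ge16$ and $w_a(x):=\exp(-\int_0^{x_+}\sqrt{\min(y,a)}\,\dd y)$. Let $\phi_1,\ldots,\phi_m\ge0$ vanish on $(-\infty,-a)$ and grow at most polynomially. Put $g(t):=\sum\prod_l\phi_l(\A_{i_l}(t))$, where the sum is over distinct $i_1,\ldots,i_m$. Then
\[
|\Cov(g(0),g(t))|\le C_ma^{2m}t^{-2}\prod_{l=1}^m\Bigl(\int\phi_lw_a^2\Bigr)^2,\qquad t\ge a.
\]
\end{Lemma}

\begin{proof}
We have $|\Ai|\le w_a$ and $w_a(x+\lambda)\le w_a(x)\le w_a(x+\lambda)e^{\sqrt a\lambda}$ for $\lambda\ge0$. For $x,y\ge-a$, the kernel \eqref{eq:ext} is therefore bounded by $(a+2)w_a(x)w_a(y)$ at equal times. At times differing by $t\ge a$, it is bounded by $2t^{-1}w_a(x)w_a(y)$.

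The covariance is the integral of a $2m\times2m$ determinant minus the product of its two diagonal blocks. Every surviving term contains at least two entries at unequal times.
\end{proof}

Consider bounded Lipschitz functions of finitely many variables $\max(\A_i(t),-R)$. They are dense in $L^3$. Each is dominated by a multiple of $\sum_t\sum_{i\ge1}(\A_i(t)+R)_+$, with $t$ in a finite set. So \eqref{eq:newman} and Lemma~\ref{lem:cov} with $m=1$ give, for all $F_1,F_2,F_3\in L^3$,
\begin{equation}\label{eq:mix}
\E\bigl[F_1(\A(\cdot-T))F_2(\A)F_3(\A(\cdot+T))\bigr]\longrightarrow\prod_{i=1}^3\E F_i(\A),\qquad T\to\infty.
\end{equation}

\section{Large-Gap Asymptotics}\label{sec:large}

In this section $k$ is fixed, $\Delta:=\Delta_k$, $p:=p_k$, and $a$ is large.

\subsection{Estimates at one time}

By \eqref{eq:tail}, for fixed $x\in\R$ and for all $y\ge0$,
\begin{equation}\label{eq:ratio}
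\frac{p(a+x/\sqrt a)}{p(a)}\longrightarrow e^{-2kx},\qquad p(a-y)\le Cp(a)e^{3k\sqrt a\,y}.
\end{equation}
For $y>a/2$ the inequality holds because its right side exceeds $1$.

We need two further results of Liu. First, by \cite[Section 3.1 and Corollary 1.2]{Liu}, conditionally on $\Delta(0)>a$,
\begin{equation}\label{eq:top}
\frac{a-\A_k(0)}{a^{1/4}}\xrightarrow{\ \Prob\ }2\sqrt{2k},\qquad\bigl(\sqrt a(\A_i(0)-\A_k(0))\bigr)_{i\le k}\Longrightarrow\xi(0).
\end{equation}
Second, we use the Riemann--Hilbert asymptotics in \cite[proofs of Lemmas 2.2 and 2.3]{Liu}, which build on \cite{RZ}. For $s=-\mu$ there is an entire vector $v=(v_1,v_2)^{\mathsf T}$ with
\[
L_s(s+z,s+z')=\frac{\det(v(z),v(z'))}{z-z'} .
\]
With $\vartheta(z):=\mu z^{1/2}-\frac23z^{3/2}$, as $\mu\to\infty$,
\begin{align}
v(z)&=\bigl(I+O(z^{-1})\bigr)\frac{e^{\vartheta(z)}}{2\sqrt\pi}\binom{z^{-1/4}}{-z^{1/4}},&&|z|\ge\mu,\ |\arg z|\le\pi/3,\label{eq:vout}\\
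v(z)&=\sqrt{\mu/2-z/3}\;\mathcal R(z)\binom{I_0(\vartheta(z))}{-z^{1/2}I_1(\vartheta(z))},&&|z|\le1.\label{eq:vin}
\end{align}
Here $\mathcal R$ is analytic, $\mathcal R=I+O(\mu^{-1})$ and $\mathcal R'=O(\mu^{-2})$.

We now choose $N=N(a)$ so large that the following hold.
\begin{enumerate}
\item[(N1)] $|L_{N,s}(z,z')-L_s(z,z')|\le e^{-a^2}$ for $|s|,|z|,|z'|\le3a$.
\item[(N2)] The distribution functions of $X_k(0)-X_{k+1}(0)$ and $\Delta(0)$ differ by at most $e^{-a^2}$.
\item[(N3)] Conditionally on the $k$th gap at time $0$ exceeding $a$, the laws of the top $k+1$ curves of $X^N$ and of $\A$ on $[0,1]$ are within Prokhorov distance $a^{-2}$.
\end{enumerate}

For $n\ge1$, divide the first $k+n$ indices into the groups $\{1,\ldots,k\}$ and $\{k+1,\ldots,k+n\}$. Define functions on $W_N$ by
\[
r_i:=a^{-1/2}\Bigl(b_i-\sum_{l\ne i\text{ in the group of }i}\frac2{x_i-x_l}\Bigr),\qquad
\mathcal E_n:=\max_{i\le k}|r_i+2|+\max_{j\le n}|r_{k+j}| .
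\]
Thus $\mathcal E_n$ measures the difference between the rescaled drift of $X^N$ and the drift in \eqref{eq:limitSDE}.

\begin{Lemma}\label{lem:static}
Let $a\to\infty$. Suppose that $s=-\mu$ with $\mu/a^{1/4}\to2\sqrt{2k}$, and that $x_1>\cdots>x_k$ satisfy $x_i=s+a+O(a^{-1/2})$. Let $\mathbb Q$ be the law of $X=X^N(0)$ given $(X_i)_{i\le k}=\mathbf x$ and $X_{k+1}<s$. Put $\hat y_j:=\sqrt a(X_{k+j}-s)$. Then $(\hat y_j)_{j\ge1}\Rightarrow(\eta_j(0))_{j\ge1}$ under $\mathbb Q$, and
\[
\limsup_{a\to\infty}\E_{\mathbb Q}[\mathcal E_n;\ \hat y_n\ge-n^3]\le\kappa_n ,
\]
where $\kappa_n$ depends only on $n$ and $k$, and $\liminf_{n\to\infty}\kappa_n=0$.
\end{Lemma}

\begin{proof}
Translate space so that $s$ is the origin, and write $L$ for the translated kernel $L_{N,s}$. We abbreviate $\eta_j=\eta_j(0)$. On the disk $|z-a|\le a/2$, \eqref{eq:vout} gives $|v_1|\ge e^{-2a^{3/2}}$ and $v_2/v_1=-(1+o(1))\sqrt z$. In particular the error in (N1) is negligible in all estimates below.

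\emph{Step 1: kernel asymptotics.} Uniformly for $(\zeta,\zeta')$ in a complex neighborhood of $(1,1)$,
\[
\frac{\sqrt a\,L(a\zeta,a\zeta')}{v_1(a\zeta)v_1(a\zeta')}\longrightarrow\frac1{\sqrt\zeta+\sqrt{\zeta'}}=\int_0^\infty e^{-u\sqrt\zeta}e^{-u\sqrt{\zeta'}}\,\dd u .
\]
Take divided differences of orders $0,\ldots,k-1$ in each variable, at nodes tending to $1$. The resulting matrix converges to the matrix $\Gamma$ of Taylor coefficients of the limit. This is the Gram matrix of the functions $\partial_\zeta^je^{-u\sqrt\zeta}/j!$ at $\zeta=1$, $j<k$. They are linearly independent, so $\Gamma$ is invertible.

Also $v_1(a+z/\sqrt a)/v_1(a)\to e^{-z}$. Hence there is $c_a>0$ such that, for complex $z_i,z_i'=a+O(a^{-1/2})$,
\begin{equation}\label{eq:D}
D(\mathbf z,\mathbf z'):=\frac{\det[L(z_i,z_j')]_{i,j=1}^k}{\prod_{i<j}(z_i-z_j)(z_i'-z_j')}=(1+o(1))\,c_a\,e^{-\sqrt a\sum_i(z_i+z_i'-2a)}.
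\end{equation}

For complex $z,z'=O(\mu^{-2})$, \eqref{eq:vin} gives $v_1(z)=O(\mu^{1/2})$, $v_2(z)=O(\mu^{-1/2})$ and
\[
\mu^{-2}L(z,z')=K_{\rm Be}(-\mu^2z,-\mu^2z')+o(1).
\]
By \eqref{eq:and}, under $\mathbb Q$ the lower particles are determinantal on $(-\infty,0)$ with kernel
\[
L^{\mathbf x}(z,z'):=L(z,z')-L(z,\mathbf x)L(\mathbf x,\mathbf x)^{-1}L(\mathbf x,z').
\]
The subtracted term is unchanged if we divide by the factors $v_1(x_i)$ and pass to divided differences in $\zeta=x/a$. The matrix to be inverted then becomes $a^{-1/2}(\Gamma+o(1))$. The two vectors are $O(\mu^{1/2}a^{-1/2})$ by Cauchy's estimates, because $L(z,a\zeta)/v_1(a\zeta)$ obeys this bound for $\zeta$ near $1$. So the subtracted term is $O(\mu a^{-1/2})=o(1)$.

Since $\mu^2/\sqrt a\to8k$, we obtain, locally uniformly on $\mathbb C^2$,
\begin{equation}\label{eq:Khat}
\hat K(z,z'):=a^{-1/2}L^{\mathbf x}(z/\sqrt a,z'/\sqrt a)\longrightarrow8kK_{\rm Be}(-8kz,-8kz').
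\end{equation}
This proves the convergence of $(\hat y_j)$.

\emph{Step 2: the upper group.} Let $\Phi(z):=e^{-V_N(s+z)/2}\prod_{j>k}(z-X_j)$, so that $r_i=2a^{-1/2}\Phi'(x_i)/\Phi(x_i)$ for $i\le k$. By \eqref{eq:and},
\[
\E_{\mathbb Q}\prod_{i\le k}\frac{\Phi(z_i)\Phi(z_i')}{\Phi(x_i)^2}=\frac{D(\mathbf z,\mathbf z')}{D(\mathbf x,\mathbf x)} .
\]
Differentiate in $z_i$ and $z_i'$ at $\mathbf z=\mathbf z'=\mathbf x$. By \eqref{eq:D} and Cauchy's estimates, $\E_{\mathbb Q}r_i\to-2$ and $\E_{\mathbb Q}r_i^2\to4$. Thus $r_i\to-2$ in $L^2$.

\emph{Step 3: the lower group.} Let $\ell_j(z)$ be the value of $\Omega$ at $X$ with $X_{k+j}$ replaced by $z/\sqrt a$, divided by $\Omega(X)$. Then $\ell_j(\hat y_j)=1$ and $a^{-1/2}b_{k+j}=2\ell_j'(\hat y_j)$. Identity \eqref{eq:and} with $m=k+1$ gives
\begin{equation}\label{eq:lagrange}
\E_{\mathbb Q}\sum_j\one\{\hat y_j\ge-R\}\,|\ell_j(z)|^2=R\,\hat K(z,\bar z),\qquad z\in\mathbb C,\ R>0.
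\end{equation}
By \eqref{eq:Khat} and subharmonicity, $\ell_1$ is tight in the space of entire functions. Let $(\ell,(\eta_j))$ be a subsequential limit of $(\ell_1,(\hat y_j))$. Then $\ell(\eta_1)=1$. By Hurwitz's theorem the zeros of $\ell$ are exactly $\eta_2,\eta_3,\ldots$, since the zeros $\sqrt a\,x_i$ tend to infinity.

Fatou's lemma, \eqref{eq:lagrange} and \eqref{eq:bessel} give
\[
\E\bigl[|\ell(z)|^2;\ \eta_1>-R\bigr]\le CRe^{C\sqrt{|z|}}.
\]
By subharmonicity and the Borel--Cantelli lemma, $\ell$ almost surely has order at most $1/2$. Hadamard's factorization theorem now identifies it as $\ell(z)=\prod_{l\ge2}(z-\eta_l)/(\eta_1-\eta_l)$.

The remainder $r_{k+j}$ is twice the logarithmic derivative of $\ell_1(z)/\prod_{l=2}^n(z-\hat y_l)$ at $\hat y_j$. Therefore, jointly with $(\hat y_j)$,
\[
r_{k+j}\Longrightarrow\sum_{l>n}\frac2{\eta_j-\eta_l},\qquad\max_{j\le n}|r_{k+j}|\Longrightarrow R_n:=\sum_{l>n}\frac2{\eta_n-\eta_l}.
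\]
On $\{\hat y_n\ge-n^3\}$ these variables are bounded in $L^2$ as $a\to\infty$. For $a^{-1/2}b_{k+j}$, this follows from \eqref{eq:lagrange} and Cauchy's estimates. For $(\hat y_j-\hat y_l)^{-1}$, it follows from \eqref{eq:Khat}, which bounds the two-point function by $C_n(x-y)^2$ on $[-n^3,0]^2$. The required bound thus holds with $\kappa_n:=\E[R_n;\ \eta_n\ge-n^3]$.

\emph{Step 4: the constants $\kappa_n$.} Let $\rho_1,\rho_2$ be the correlation functions of the Bessel process. We have $\rho_1(x)\le C(1+x)^{-1/2}$. The Gram representation \eqref{eq:bessel} gives $\rho_2(x,y)\le\rho_1(x)\min\{\rho_1(y),C(x-y)^2\}$. Splitting the inner integral below at $y-x=(1+x)^{-1/4}$ yields
\[
\sum_{n\le m}\kappa_n\le C\int_0^{8km^3}\!\!\int_x^\infty\frac{\rho_2(x,y)}{y-x}\,\dd y\,\dd x\le C\int_0^{8km^3}\frac{\log(2+x)}{1+x}\,\dd x\le C\log^2(m+1).
\]
Hence $\liminf\kappa_n=0$.
\end{proof}

\subsection{The shape and duration of a large gap}

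\begin{Lemma}\label{lem:cluster}
For all $S,y,t>0$,
\begin{gather}
\Prob\bigl(\Delta^{\max}(S/a)>a,\ \osc_{[0,S/a]}\Delta>y/\sqrt a\bigr)\le Cp(a)\,\omega(S,y),\label{eq:osc}\\
\Prob(\Delta(0)>a,\ \Delta(t)>a)\le Cp(a)\,e^{-ca\min(t,\sqrt a)},\label{eq:anti}
\end{gather}
where $\omega(S,y):=\sum_{j\ge1}e^{3k(j+1)y-j^2y^2/(32S)}$.
\end{Lemma}

\begin{proof}
Suppose that the maximum exceeds $a$ and that $jy<\sqrt a\osc\Delta\le(j+1)y$. Then both endpoint values exceed $a-(j+1)y/\sqrt a$. Apply Lemma~\ref{lem:LZ}(b) and \eqref{eq:ratio}, and sum over $j$. This proves \eqref{eq:osc}.

For \eqref{eq:anti}, Lemma~\ref{lem:LZ}(c) lets us assume $t\le\sqrt a$. Put $y=\sqrt a\,t/12$, so that $y\le a/12$. On the event in question, either $\osc_{[0,t]}\Delta>y$ or $\Delta^{\min}(t)>a-y$. The first case has probability at most $4p(a)e^{-cat}$ by Lemma~\ref{lem:LZ}(b). By \eqref{eq:duration} and \eqref{eq:ratio}, the second has probability at most
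\[
e^{-k(a-y)t}p(a-y)\le Cp(a)e^{-2kat/3}.\qedhere
\]
\end{proof}

We shall use the following comparison principle. Suppose that $x$ and $x'$ are ordered solutions of $\dd x_i=\sqrt2\,\dd B_i+(\sum_{l\ne i}2/(x_i-x_l)+r_i)\dd\tau$ with the same noise and with extra drifts $r$ and $r'$. Then
\begin{equation}\label{eq:comp}
\max_i(x_i-x_i')(\tau)\le\max_i(x_i-x_i')(0)+\int_0^\tau\max_i(r_i-r_i') .
\end{equation}
Indeed, at an index maximizing $x_i-x_i'$, we have $1/(x_i-x_l)\le1/(x_i'-x_l')$ for every $l\ne i$. It follows that $\eta_1^{(n)}$ increases with $n$, and that the solutions of \eqref{eq:limitSDE} depend continuously on their initial data.

\begin{Proposition}\label{prop:local}
Conditionally on $\Delta(0)>a$, the process $\sqrt a(\Delta(\tau/a)-a)$, $\tau\ge0$, converges to $Z$ in finite-dimensional distributions. Each $Z(\tau)$ is finite and has no atom at $0$.
\end{Proposition}

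\begin{proof}
By (N3) we may work with $X=X^{N(a)}$. Let $\Prob_a$ denote its law given $X_k(0)-X_{k+1}(0)>a$. Fix $S>0$ and $M\ge1$, and put $a':=a-M/\sqrt a$. By \eqref{eq:top}, we can choose $d_a\to\infty$ with $d_a=o(a^{1/4})$ such that
\begin{equation}\label{eq:initial}
|a-X_k(0)-2\sqrt{2k}\,a^{1/4}|\le d_a
\end{equation}
with $\Prob_a$-probability tending to one. Let $\mathcal G_n$ be the set of $x\in W_N$ satisfying
\begin{gather*}
x_k-x_{k+1}>a',\qquad|a-x_k-2\sqrt{2k}\,a^{1/4}|\le2d_a,\\
x_1-x_k\le n/\sqrt a,\qquad x_{k+n}\ge x_k-a'-n^3/\sqrt a .
\end{gather*}
Condition on the top $k$ particles and apply Lemma~\ref{lem:static} with $s=x_k-a'$. The lemma holds along every admissible sequence, hence uniformly. With \eqref{eq:ratio} and (N2), it gives
\[
\limsup_{a\to\infty}p(a)^{-1}\E\bigl[(\mathcal E_n\one_{\mathcal G_n})(X(0))\bigr]\le e^{2kM}\kappa_n .
\]
By stationarity, $I_n:=\int_0^S(\mathcal E_n\one_{\mathcal G_n})(X(\tau/a))\,\dd\tau$ therefore satisfies
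\begin{equation}\label{eq:In}
\limsup_{a\to\infty}\E_aI_n\le Se^{2kM}\kappa_n .
\end{equation}

Define
\[
\hat X_i(\tau):=\sqrt a\bigl(X_i(\tau/a)-X_k(0)+a\one_{i>k}\bigr).
\]
Let $(\tilde\xi,\tilde\eta^{(n)})$ solve \eqref{eq:limitSDE} from $(\hat X_i(0))_{i\le k+n}$, driven by the rescaled Brownian motions of $X$. These motions are independent of $X(0)$. By \eqref{eq:top} and Lemma~\ref{lem:static} with $s=x_k-a$, the initial data converge jointly to $\xi(0)$ and $(\eta_j(0))_{j\le n}$. Thus $(\tilde\xi,\tilde\eta^{(n)})\Rightarrow(\xi,\eta^{(n)})$ under $\Prob_a$.

Until $X$ leaves $\mathcal G_n$, \eqref{eq:comp} gives
\begin{equation}\label{eq:close}
\max_{i\le k}|\hat X_i-\tilde\xi_i|+\max_{j\le n}|\hat X_{k+j}-\tilde\eta^{(n)}_j|\le I_n .
\end{equation}
Let $n\ge M+10$. Suppose that \eqref{eq:initial} holds, that $I_n\le1$, and that throughout $[0,S]$
\[
\hat X_k-\hat X_{k+1}>-M,\qquad\max_i|\tilde\xi_i|\le n/4,\qquad\tilde\eta_n^{(n)}\ge-n^3/2 .
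\]
Then, for large $a$, \eqref{eq:close} keeps $X$ away from the boundary of $\mathcal G_n$. So \eqref{eq:close} holds on all of $[0,S]$.

By \eqref{eq:osc}, the first of the three conditions fails with limiting probability at most $C\omega(S,M/2)$. The other two fail with limiting probability $o(1)$ as $n\to\infty$. For the last one we use two facts. The number of Bessel points in $[0,x]$ has mean of order $\sqrt x$ and variance at most its mean. Also, by the matrix representation of Dyson Brownian motion and Weyl's inequality, $\eta^{(n)}$ moves by $O(\sqrt n)$ in probability during $[0,S]$.

Together with \eqref{eq:In}, this gives, for $0<\varepsilon<1$,
\begin{multline*}
\limsup_{a\to\infty}\Prob_a\Bigl(\sup_{[0,S]}\bigl|\hat X_k-\hat X_{k+1}-(\tilde\xi_k-\tilde\eta_1^{(n)})\bigr|>\varepsilon\Bigr)\\
\le C\omega(S,M/2)+\varepsilon^{-1}Se^{2kM}\kappa_n+o_{n\to\infty}(1).
\end{multline*}
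Let $n\to\infty$ along a subsequence with $\kappa_n\to0$, and then let $M\to\infty$. Since $\xi_k-\eta_1^{(n)}\downarrow Z$, the convergence follows, with values in $[-\infty,\infty]$.

By \eqref{eq:ratio} and \eqref{eq:osc} the rescaled gap is tight, so $Z$ is finite. Finally, stationarity and \eqref{eq:ratio} give $\Prob(|Z(\tau)|<\varepsilon)\le e^{2k\varepsilon}-e^{-2k\varepsilon}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

Put $\theta_\delta:=\Prob(Z(j\delta)\le0\text{ for all }j\ge1)$. We first treat the maximum on a grid.

\begin{Lemma}\label{lem:grid}
Fix $\delta>0$. If $a\to\infty$ and $Tap(a)\to\lambda\in(0,\infty)$, then
\[
\Prob\bigl(\Delta(t)\le a\text{ for all }t\in[0,T]\cap(\delta/a)\mathbb Z\bigr)\longrightarrow e^{-\lambda\theta_\delta/\delta}.
\]
\end{Lemma}

\begin{proof}
Let $U_j:=\{\Delta(j\delta/a)>a\}$. The number $n_T$ of grid points satisfies $n_Tp(a)\to\lambda/\delta$. Divide the grid into blocks of $n_*:=\lceil a^3\rceil$ points, separated by time intervals of length between $a$ and $2a$. The leftover points form a fraction $O(1/a)$ of the grid, so a union bound lets us discard them.

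\emph{One block.} For each fixed $m$, Proposition~\ref{prop:local} gives
\[
\Prob(U_1^c\cap\cdots\cap U_m^c\mid U_0)\longrightarrow\Prob(Z(j\delta)\le0\text{ for }1\le j\le m).
\]
By \eqref{eq:anti},
\[
\sum_{m<j\le n_*}\Prob(U_j\mid U_0)\le C\sum_{j>m}e^{-c\delta j}+Cn_*e^{-ca^{3/2}}.
\]
Decomposing according to the last exceedance in the block, we obtain
\begin{equation}\label{eq:block}
\Prob\Bigl(\bigcup_{j<n_*}U_j\Bigr)=p(a)\sum_{j<n_*}\Prob(U_1^c\cap\cdots\cap U_j^c\mid U_0)=n_*p(a)(\theta_\delta+o(1)).
\end{equation}

\emph{Different blocks.} Let $\chi(x):=\min(x_+,1)$ and
\[
u(t):=\chi\bigl(a^2(\Delta(t)-a)\bigr)\,\chi\bigl(\A_{k+1}(t)+a/5\bigr).
\]
Then $0\le u(0)\le\one_{U_0}$. By \eqref{eq:ratio} and \eqref{eq:top}, $\E[\one_{U_0}-u(0)]=o(p(a))$. Replacing all the indicators by $u$ therefore causes a total error $o(1)$.

As a function of the configuration $x$, $u$ has partial derivatives bounded by $2a^2$. Only those in $x_k$ and $x_{k+1}$ can be nonzero, and only where $x_k\ge4a/5$ and $x_{k+1}\ge-a/5$. Let $g$ be as in Lemma~\ref{lem:cov}, with $m=k+1$ and
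\[
\phi_1(x)=\cdots=\phi_k(x)=(x-4a/5+1)_+,\qquad\phi_{k+1}(x)=2a^2(x+a/5+1)_+ .
\]
Every term of $g$ is increasing, and the term with $i_l=l$ for all $l$ already dominates $u$. So $g(t)$ dominates $u(t)$. For any set $I$ of grid times, $\sum_{t\in I}g(t)$ then dominates $\prod_{t\in I}(1-u(t))$.

By Lemma~\ref{lem:cov} and \eqref{eq:tail}, for $t\ge a$,
\[
\Cov(g(0),g(t))\le a^Ct^{-2}e^{-\frac{8k}3(4a/5-1)^{3/2}}\le t^{-2}p(a)^{4/3},
\]
because $2(4/5)^{3/2}>4/3$. Apply \eqref{eq:newman} to each block and the union of all later blocks. The expectation of the product over the blocks then differs from the product of the expectations by at most
\[
n_T\sum_{j:\,j\delta/a\ge a}(j\delta/a)^{-2}p(a)^{4/3}\longrightarrow0 .
\]
There are $(1+o(1))n_T/n_*$ blocks, and $n_*p(a)\to0$. So \eqref{eq:block} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\mathcal H:=\sup_{\delta>0}\theta_\delta/\delta$. By \eqref{eq:anti} and Proposition~\ref{prop:local}, $\theta_\delta\ge1-C\sum_{j\ge1}e^{-c\delta j}$. This is positive for large $\delta$, so $\mathcal H>0$.

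Suppose that $Tap(a)\to\lambda$. Lemma~\ref{lem:grid} gives
\begin{equation}\label{eq:up}
\limsup\Prob(\Delta^{\max}(T)\le a)\le e^{-\lambda\mathcal H}.
\end{equation}
For a lower bound, fix $y>0$ and apply Lemma~\ref{lem:grid} at the level $a':=a-y/\sqrt a$, for which $Ta'p(a')\to\lambda e^{2ky}$. If the grid maximum is at most $a'$ but $\Delta^{\max}(T)>a$, then some grid interval carries the event in \eqref{eq:osc} with $S=2\delta$. Hence
\begin{equation}\label{eq:down}
\liminf\Prob(\Delta^{\max}(T)\le a)\ge\exp\bigl(-\lambda e^{2ky}\theta_\delta/\delta\bigr)-C\lambda\delta^{-1}\omega(2\delta,y).
\end{equation}
For fixed $\delta,y$ and small $\lambda$, the right side is positive. By \eqref{eq:up}, this forces $\mathcal H<\infty$.

Next, $\omega(2\delta,y)=o(\delta)$ as $\delta\downarrow0$. Letting $\delta\downarrow0$ and then $y\downarrow0$ in \eqref{eq:down} gives the lower bound $\exp(-\lambda\liminf_{\delta\downarrow0}\theta_\delta/\delta)$. Comparison with \eqref{eq:up} shows that the limit \eqref{eq:H} exists and equals $\mathcal H$, and that
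\[
\Prob(\Delta^{\max}(T)\le a)\longrightarrow e^{-\lambda\mathcal H_k}.
\]
For $a=a_T+x/(2k\sqrt{a_T})$, equations \eqref{eq:tail} and \eqref{eq:ratio} give $\lambda=e^{-x}/\mathcal H_k$. This proves \eqref{eq:gumbel}.
\end{proof}

\section{Small-Gap Asymptotics and Conditional Limits}\label{sec:small}

\subsection{Proof of Theorem~\ref{thm:persist}}

\begin{proof}
Complete monotonicity is part of Proposition~\ref{prop:free}. Let $F\ge0$ be bounded and depend only on times in $[-T+1,T-1]$. Apply Proposition~\ref{prop:shift} with the single barrier
\[
h_k(t):=a\min\{1,(T-|t|)_+\},\qquad\int h_k=a(2T-1).
\]
The event $\{\Delta_k>a\text{ on }[-T,T]\}$ is contained in $\{\Delta_k>h_k\}$. Within the latter event, it says that the $k$th gap of $\A-H$ exceeds $a-h_k$ on the two unit intervals where $h_k'\ne0$. The exponential in \eqref{eq:shift} also factors over these two intervals. Thus
\[
\E\bigl[F(\A-a\mathbf e_k);\ \Delta_k>a\text{ on }[-T,T]\bigr]=e^{-ka(2T-1)}\,\E\bigl[Y^-F(\A)Y^+\bigr],
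\]
where
\[
Y^-:=Y_{a(1-t)}(\A(\cdot-T)),\qquad Y^+:=Y_{at}(\A(\cdot+T-1))
\]
are the functionals of Proposition~\ref{prop:free} on the unit interval.

Both are in $L^3$ by Lemma~\ref{lem:LZ}(a), and both have mean $e^{-ka/2}\Psi_k(a)$. By \eqref{eq:mix},
\[
e^{2kaT}\,\E\bigl[F(\A-a\mathbf e_k);\ \Delta_k>a\text{ on }[-T,T]\bigr]\longrightarrow\Psi_k(a)^2\,\E F(\A).
\]
Taking $F=1$ and using stationarity proves the limit in \eqref{eq:persist}. The bounds on $\Psi_k(a)^2$ follow from \eqref{eq:twosided} and \eqref{eq:duration}. In particular the limit is positive, and taking a ratio gives \eqref{eq:lift}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}

\begin{proof}
Fix $m$ and $r$, and split $[0,1)$ into $r$ equal intervals $I_1,\ldots,I_r$. For $j\le m$, let $M_{j,l}$ be the smallest height of a point of $\Xi_{T,j}$ above $I_l$.

The event $\{M_{j,l}>x_{j,l}\text{ for all }j,l\}$ says that each $\Delta_j$ stays above a step function of height $O(1/T)$ with at most $r+1$ jumps. Bound these functions from above and below by barriers that differ from them only on unit intervals next to the jumps. This changes their integrals by $O(1/T)$, and the barriers have $\int(H_i')^2=O(T^{-2})$. Theorem~\ref{thm:barrier} gives
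\[
\Prob(M_{j,l}>x_{j,l}\text{ for all }j,l)\longrightarrow\exp\Bigl(-\sum_{j,l}\frac jr\,x_{j,l}\Bigr).
\]
So the $M_{j,l}$ converge to independent exponential variables of rates $j/r$. This is also the joint law of the corresponding minima for the Poisson processes.

It remains to show that these lowest points account for all points of bounded height. By \eqref{eq:twosided}, the expected number of points of $\Xi_{T,j}$ of height at most $x$ is
\[
\lceil T\rceil\,\Prob(\Delta_j^{\min}(1)\le x/T)\longrightarrow jx .
\]
The expected number of indices $l$ with $M_{j,l}\le x$ tends to $r(1-e^{-jx/r})$. Hence, outside an event of limiting probability $O(1/r)$, every point of height at most $x$ is the lowest one above its interval $I_l$. Its first coordinate is then known to within $1/r$. The same holds for the Poisson processes. Letting $r\to\infty$ proves the joint convergence of $\Xi_{T,1},\ldots,\Xi_{T,m}$.
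\end{proof}

\end{document}
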